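# A short proof of false positive control for time-shifted p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Dyson, Barber and Holz proved that the time-shifting test for coincident events approximately controls the family-wise error rate for two independent, stationary, β-mixing time series. We give a self-contained proof, about one page long, of a slightly sharper bound. We pad each series with blanks and wrap it around a circle, which turns the problem into a count of translates of a fixed set in a finite group. The proof allows arbitrary ties and arbitrary control groups. In particular, it answers their question about deleting the diagonal in event detection.

## 1. The result

Let $X=(X_1,\dots,X_T)$ and $Y=(Y_1,\dots,Y_T)$ be stationary sequences, independent of each other. Fix a lag $\tau\in\{0,\dots,T-1\}$. As in [1], $X$ has *mixing coefficient* $\beta_X(\tau)$ at lag $\tau$ if, for every $i$, the joint law of $(X_1,\dots,X_i)$ and $(X_{i+\tau+1},\dots,X_T)$ is within total variation distance $\beta_X(\tau)$ of the product of their laws. Define $\beta_Y(\tau)$ in the same way.

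Fix $\Delta\in\{0,\dots,T-1\}$ and a real measurable score function $\psi$. Put $n=T-\Delta$. For $i,j,t\in[n]=\{1,\dots,n\}$, define
$$
U_i=(X_i,\dots,X_{i+\Delta}),\qquad V_j=(Y_j,\dots,Y_{j+\Delta}),\qquad \Psi_{ij}=\psi(U_i,V_j),
$$
$$
p_t=\frac1{n^2}\,\#\{(i,j)\in[n]^2:\Psi_{ij}\ge\Psi_{tt}\}.
$$
Fix $\alpha\in[0,1]$ and a set $\mathcal T\subseteq[n]$ of size $m\ge1$. We say that $(U,V)$ *rejects* if $p_t\le\alpha/m$ for some $t\in\mathcal T$. Write
$$
P=\mathbb P\{(U,V)\text{ rejects}\},\qquad \delta=\frac{\tau+\Delta}{n},\qquad B=2\beta_X(\tau)+2\beta_Y(\tau).
$$

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 2]). *For every $\tau$,*
$$
P\le\alpha+\min\{\sqrt{8\alpha\delta},\ 2(m-1)\delta\}+4\delta+B .
$$

The point is that the error stays bounded as $m$ grows. Applying a single-time bound $m$ times would multiply both $\delta$ and $B$ by $m$.

To state our version, define
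$$
\Phi(a,\rho)=\min\{(\sqrt a+\sqrt\rho)^2,\ a+m\rho\},
$$
which is increasing in both arguments.

**Theorem 1.** *Let $\rho=1-(1+\delta)^{-2}$. Then*
$$
(1-\rho)\,P\le\Phi\big((1-\rho)\alpha,\ \rho\big)+B .
$$

Theorem A follows at once. Add $\rho P\le\rho$ and use $\rho\le2\delta$ to get
$$
P\le\Phi(\alpha,2\delta)+2\delta+B. \tag{1}
$$
The right side of (1) is exactly the right side of Theorem A.

Theorem 1 can be strictly better. For example, when $m=1$ and $B=0$ it gives $P\le\alpha+2\delta+\delta^2$, in place of $\alpha+4\delta$.

### Previous work

The only earlier proof of Theorem A that I know is the one in [1, Appendix A]. It builds on Barber and Pananjady [2], who treated one test in one series by deleting a block and switching the two remaining pieces.

Lemma 1 below is a form of their switching bound [2, Proposition 1]. The plan of following the switch with a union bound at an inflated level and Markov's inequality comes from [1]. Embedding a time series in a longer cyclic sequence is used in [3] to study the jackknife. No result of these papers is assumed here.

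### What is new

The proof is shorter than that of [1] for two reasons.

1. **All the rearrangements become one translation.** The proof in [1] defines two families of masked sequences by cases. It relates them through two reindexing arguments and a counting identity. On a circle of length $n+\tau+\Delta$, all of this is replaced by one fact: a uniform translate of a point is uniform.

2. **The quantiles disappear.** The proof in [1] tracks empirical quantiles of the original, masked and switched arrays, and needs a separate lemma to compare them. We use one fixed set of top-scoring cells.

The second change also handles ties. As written, [1] uses the equivalence of $p_t\le a$ with $\Psi_{tt}\ge Q_a$, for an empirical quantile $Q_a$. This can fail when scores tie, for instance when $\psi$ is constant.

Our argument also does not need the control group to be invariant under permutations of rows and columns. Section 3 uses this to answer a question from [1]. For completeness, Section 4 proves the other two theorems of [1].

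## 2. The proof

### Splicing

Fix an integer $g\ge0$ and put $N=n+g$. Given a word $u=(u_1,\dots,u_n)$, append $g$ blanks $*$ and repeat with period $N$. This gives a sequence $(\bar u_i)_{i\in\mathbb Z_N}$. For $r\in\mathbb Z_N$, define two words of length $n$:

- the *window* $W_ru=(\bar u_{r+1},\dots,\bar u_{r+n})$;
- the *erased word* $E_ru$, obtained from $u$ by writing a blank wherever $W_ru$ has one.

**Lemma 1.** *If $U=(U_1,\dots,U_n)$ is stationary with mixing coefficient $\beta$ at lag $g$, then $d_{\rm TV}(W_rU,E_rU)\le2\beta$ for every $r$.*

*Proof.* Call a string of consecutive $U_i$ a *run*. By stationarity, the law $\mu_k$ of a run depends only on its length $k$.

The two words have blanks in the same places. If the window meets at most one copy of $U$, the non-blank part of each word is a single run, possibly empty, so the laws agree. Otherwise, for some $k,l\ge1$ with $k+g+l=n$,
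$$
\begin{aligned}
W_rU&=(U_{n-k+1},\dots,U_n,\ *,\dots,*,\ U_1,\dots,U_l),\\
E_rU&=(U_1,\dots,U_k,\ *,\dots,*,\ U_{n-l+1},\dots,U_n).
\end{aligned}
$$
In each line, the two runs have exactly $g$ indices between them in $U$. So in each line their joint law is within $\beta$ of $\mu_k\otimes\mu_l$. ∎

### Counting

**Lemma 2.** *Let $G$ be a finite abelian group, let $f:G\to[-\infty,\infty)$, and let $a\ge0$. Let $C,D\subseteq G$ have sizes $|C|=(1-\rho)|G|$ and $|D|=m$, and put $M=|G|/m$. Call $z\in G$ bad if, for some $d\in D$,*
$$
\#\{c\in C\cup\{d\}: f(z+c)\ge f(z+d)\}\le aM. \tag{2}
$$
*Then the fraction of bad $z$ is at most $\Phi(a,\rho)$.*

*Proof.* We bound the fraction by $a+\lambda$ when $\lambda=m\rho$, and by $(a+\lambda)(1+\rho/\lambda)$ for every $\lambda>0$. This suffices, since the infimum of the second bound is $(\sqrt a+\sqrt\rho)^2$. Both bounds are trivial if $a+\lambda>1$, so assume $a+\lambda\le1$.

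Let $H$ consist of the $\lfloor(a+\lambda)M\rfloor$ points where $f$ is largest, with ties broken arbitrarily. Let $Z$ be uniform on $G$, and let $L=|H\setminus(Z+C)|$.

The set $Z+D$ meets $H$ with probability at most $m|H|/|G|\le a+\lambda$. Suppose that it misses $H$, and that $Z$ is bad with witness $d$. The count in (2) then includes the $|H|-L$ points $c\in C$ with $Z+c\in H$, and also $d$ itself. So $|H|-L+1\le aM$, which forces $L>\lambda M$. Hence
$$
\mathbb P\{Z\text{ is bad}\}\le a+\lambda+\mathbb P\{L>\lambda M\}.
$$

We always have $L\le\rho|G|=m\rho M$, so the last term vanishes when $\lambda=m\rho$. Each point lies outside $Z+C$ with probability $\rho$, so $\mathbb EL=\rho|H|$. For $\lambda>0$, Markov's inequality therefore bounds the last term by $\rho(a+\lambda)/\lambda$. ∎

### Proof of Theorem 1

Take $g=\tau+\Delta$, so that $1-\rho=n^2/N^2$. The sequence $U$ is stationary. It has mixing coefficient $\beta_X(\tau)$ at lag $g$, because $(U_i)_{i\le k}$ is a function of $(X_i)_{i\le k+\Delta}$, while $(U_i)_{i>k+g}$ is a function of $(X_i)_{i>k+\Delta+\tau}$. The same holds for $V$, with $\beta_Y(\tau)$.

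Set $\psi=-\infty$ when either argument is blank, so that the test applies to words with blanks. Let $(R,S)$ be uniform on $\mathbb Z_N^2$ and independent of the data. We claim that
$$
\begin{aligned}
(1-\rho)P&\le\mathbb P\{(E_RU,E_SV)\text{ rejects}\}\\
&\le\mathbb P\{(W_RU,W_SV)\text{ rejects}\}+B\\
&\le\Phi\big((1-\rho)\alpha,\rho\big)+B .
\end{aligned}
$$

*First inequality.* Fix data that reject at some $t\in\mathcal T$. With probability $(n/N)^2=1-\rho$, position $t$ is erased in neither word. In that case $\Psi_{tt}$ is unchanged and no score increases, so the erased pair also rejects.

*Second inequality.* Fix $(R,S)$ and apply Lemma 1 to $U$ and to $V$. Since $U$ and $V$ are independent, the two total variation bounds add.

*Third inequality.* Fix the data and apply Lemma 2 with
$$
G=\mathbb Z_N^2,\quad f(i,j)=\psi(\bar U_i,\bar V_j),\quad C=[n]^2,\quad D=\{(t,t):t\in\mathcal T\},\quad a=(1-\rho)\alpha .
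$$
The $(i,j)$ score of $(W_rU,W_sV)$ is $f(r+i,s+j)$, and $aM=\alpha n^2/m$. So this pair rejects exactly when $(r,s)$ is bad. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Deleting the diagonal

Real events can inflate the scores $\Psi_{ij}$ with $i\approx j$. Section 6.2 of [1] asks whether false positive control survives when these scores are removed from the control group. For event detection it does, and any small fixed set of scores may be removed.

Let $C\subseteq[n]^2$ be a fixed nonempty set of size $(1-\eta)n^2$. Counting the observed score itself, as usual, define
$$
p_t^C=\frac1{|C|}\,\#\{(i,j)\in C\cup\{(t,t)\}:\Psi_{ij}\ge\Psi_{tt}\}.
$$

**Corollary 2.** *In the setting of Section 1,*
$$
\mathbb P\Big\{\min_{t\in\mathcal T}p_t^C\le\alpha/m\Big\}\le\Phi(\alpha,2\delta+\eta)+2\delta+B .
$$

*Proof.* The first two inequalities in the proof of Theorem 1 hold unchanged for this test. For the third, apply Lemma 2 with this $C$ and with $a=\alpha|C|/N^2\le\alpha$. The fraction of $G$ outside $C$ is $1-(1-\eta)(1-\rho)\le2\delta+\eta$. Conclude as in (1). ∎

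Deleting the band $|i-j|\le w$ corresponds to $\eta\le(2w+1)/n$.

## 4. The other two theorems of [1]

Nothing above depends on this section. The arguments here are condensed forms of those in [1]. Lemma 1 replaces the separate three-case rotation lemma used there.

### Synchronicity

Now let $\psi$ be a function of two whole words of length $T$. An *arc* is a set of $\tau$ cyclically consecutive positions. Assume that changing each word within one arc changes $\psi$ by at most $\gamma(\tau)$. Write $x^{(r)}=(x_{r+1},\dots,x_{r+T})$, with indices modulo $T$, and define
$$
p^{+\varepsilon}=\frac1{T^2}\,\#\{(r,s)\in\mathbb Z_T^2:\psi(X^{(r)},Y^{(s)})+\varepsilon\ge\psi(X,Y)\}.
$$

**Theorem B** ([1, Theorem 3]). *If $4\gamma(\tau)\le\varepsilon$, then $\mathbb P\{p^{+\varepsilon}\le\alpha\}\le\alpha+B$.*

*Proof.* Assume $\alpha<1$. Let $q(x,y)$ be the $(\lfloor\alpha T^2\rfloor+1)$-th largest of the $T^2$ numbers $\psi(x^{(r)},y^{(s)})$, and put $F=\psi-q$. Then:

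- $p^{+\varepsilon}\le\alpha$ exactly when $F(X,Y)>\varepsilon$;
- $F(x^{(r)},y^{(s)})>0$ for at most $\alpha T^2$ pairs $(r,s)$, because $q$ is invariant under rotations;
- changing each word within one arc changes $q$ by at most $\gamma(\tau)$, and hence $F$ by at most $2\gamma(\tau)$.

Fix $(r,s)$. Apply Lemma 1 to $(X_1,\dots,X_{T-\tau})$ with $g=\tau$, so that the period is $T$. The non-blank positions form a set $J_r$ whose complement in $[T]$ is a union of two arcs. On $J_r$, the erased word equals $X$ and the window equals $X^{(r)}$. The same holds for $Y$ on $J_s$. So the restrictions of $(X,Y)$ and $(X^{(r)},Y^{(s)})$ to $(J_r,J_s)$ are within total variation distance $B$.

Let $A$ be the set of pairs that agree on $(J_r,J_s)$ with some pair having $F>\varepsilon$. Membership in $A$ depends only on these restrictions. The third property, used twice, gives $\{F>\varepsilon\}\subseteq A\subseteq\{F>0\}$. Hence
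$$
\mathbb P\{F(X,Y)>\varepsilon\}\le\mathbb P\{F(X^{(r)},Y^{(s)})>0\}+B .
$$
Average over $(r,s)$ and use the second property. ∎

For standard Borel data spaces, $A$ is analytic and therefore universally measurable. The supremum used at the corresponding step of [1] calls for the same measurability convention.

### Stationarity alone

Return to the setting of Section 1, with no mixing assumption. Put $w_t=\min\{t,n+1-t\}$.

**Theorem C** ([1, Theorem 1]). *We have $\mathbb P\{p_t\le\alpha\}\le\alpha n^2/w_t^2$. Consequently, $P\le\frac{\alpha}{m}\sum_{t\in\mathcal T}n^2/w_t^2$.*

*Proof.* Write $w=w_t$. For $(k,l)\in[w]^2$, let $A_{kl}$ be the event that at most $\alpha n^2$ entries of $(\Psi_{ij})_{i,j\le w}$ are at least $\Psi_{kl}$.

The array $\Psi$ contains a contiguous $w\times w$ subarray with $\Psi_{tt}$ in position $(k,l)$. By stationarity and independence, this subarray has the law of $(\Psi_{ij})_{i,j\le w}$. Thus $\mathbb P\{p_t\le\alpha\}\le\mathbb P(A_{kl})$.

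At most $\alpha n^2$ of the events $A_{kl}$ occur together: among those that occur, consider the one with the smallest $\Psi_{kl}$. Summing over $(k,l)$ gives the first claim. A union bound gives the second. ∎

A related test that shifts only one series, and is valid under stationarity alone, is due to Harris [4].
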